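# Minimal Phonon Production in Expanding Analog-Gravity Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how few phonons a Bose-Einstein condensate (BEC) can produce when its analog scale factor changes from $a_i$ to $a_f$ within a conformal time $T$. We optimize over all expansion histories, nonperturbatively, in the acoustic theory. On the ideal sphere the minimum has a closed form and vanishes once sound can reach the antipode. This threshold does not survive the density-gradient term of a planar condensate, whose spectrum we obtain exactly. It is replaced by a Gaussian law, which is our main result. A two-dimensional condensate of acoustic area $\mathcal A$ can be expanded while creating only $\exp[-\pi T^2/\mathcal A+O(T\ln T)]$ phonons, and no history does better if the spectrum is nondegenerate with polynomially bounded inverse gaps. We find the sharp exponent in every dimension $d\ge2$, and show that it also governs the selective production of entangled pairs.

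## I. Introduction

A BEC with a tunable interaction simulates a quantum field in an expanding Friedmann-Lemaître-Robertson-Walker (FLRW) universe [1]. Viermann et al. [2], with the theory of Ref. [3], added spatial curvature by shaping the density. Chunn, Zhai and Sheehy [4] studied the spherical case for an exponential ramp of the scale factor. They found backward-moving ripples in the Green's function and computed the number and entanglement of the created phonons.

Related work treats spherical bubbles with Bogoliubov dispersion [5] and the detection of entangled pairs [6]. Particle production has also been formulated as a scattering problem [7], and inverse scattering has recently been used to reconstruct a flat expansion history from its spectrum [8]. Outside cosmology, the dependence of excitations on the ramp shape is studied in Ref. [9], and ramps have been optimized for Luttinger liquids [10]. A sharp control time is known for the one-dimensional wave equation [11]. To our knowledge, none of this work determines the least total production in two or more dimensions, where the density of frequencies is unbounded.

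Our aim is to replace the single ramp of Ref. [4] by the whole set of histories and find what is achievable. The results are an exact minimum on the sphere, Eq. (12), explicit bounds for the harmonic trap, Eq. (13), and a sharp long-time law for general spectra, Eq. (16).

Section II gives the phonon spectra. Section III characterizes the possible Bogoliubov coefficients and relates them to the ripples. Section IV treats two exactly solvable cases, and Sec. V proves the long-time law. Entanglement is discussed in Sec. VI, and Sec. VII concludes.

## II. BEC and Analog Gravity

Consider atoms of mass $m_a$ with coupling $U(t)$. As in Refs. [2–4], the trap is ramped with $U$ so that the density $n_0=\bar n_0w^2(\mathbf r)$ is static. In the acoustic limit, the density and phase fluctuations obey [12]

$$\partial_t\delta n=-\frac{\hbar}{m_a}\nabla\cdot(n_0\nabla\vartheta),\qquad \hbar\partial_t\vartheta=-U\delta n .$$

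Eliminating $\delta n$ gives

$$\partial_t(a^2\partial_t\vartheta)+\hat D\vartheta=0,\qquad \hat D=-\nabla\cdot w^2\nabla,\qquad a^2=\frac{m_a}{\bar n_0U}.\tag{1}$$

We write the positive eigenvalues of $\hat D$ as $k_j^2$, with $k_1<k_2<\cdots$ and multiplicities $g_j$. We also set $k_0=0$. A zero mode is a global phase and is not counted as a phonon.

### A. Spherical geometries

The model of Ref. [4] has $\hat D=-\Delta$, where $\Delta$ is the Laplacian on a sphere of curvature $\kappa$. Then $k_\ell^2=\kappa\ell(\ell+1)$ and $g_\ell=2\ell+1$. We call this the *ideal sphere*. A thin bubble realizes it in the acoustic limit [5].

The planar realization uses $w=1+r^2/R^2$. With $r=R\tan(\theta/2)$ and $\kappa=4/R^2$, the operator acting on $\phi=w\vartheta$ is

$$w\hat Dw^{-1}=-w^2\nabla^2+w\nabla^2w=-\Delta+\frac{\kappa}{\cos^2(\theta/2)} .\tag{2}$$

The last term is absent from the wave equation of Refs. [3,4]. It does not affect rays or horizons, but it is as large as the curvature.

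Take the profile on the whole plane, which corresponds to the use of all spherical harmonics in Ref. [4]. For azimuthal number $m$, Eq. (2) is Jacobi's equation. With $\tilde m=\sqrt{m^2+4}$, a complete set of eigenfunctions is

$$e^{im\varphi}\sin^{|m|}(\theta/2)\cos^{\tilde m}(\theta/2)\,P_n^{(|m|,\tilde m)}(\cos\theta),\qquad n\ge0,$$

and the eigenvalues are

$$k^2=\kappa\nu(\nu+1),\qquad \nu=n+|m|+\delta_{|m|},\qquad \delta_{m}=\tfrac12\big(\sqrt{m^2+4}-m\big).\tag{3}$$

We call this the *planar sphere*. Since $\delta_m$ decreases strictly from $1$ toward $0$, only the $\pm m$ degeneracy remains. For example, the lowest $m=\pm1$ doublet moves from $k^2=2\kappa$ to $(2+\sqrt5)\kappa$.

### B. Harmonic trap

Reference [2] approximates hyperbolic space by a harmonic trap, for which $w^2=1-r^2/R_{\rm TF}^2$. Its modes are polynomials of degree $2n+|m|$, with the known spectrum [12]

$$k^2=2j/R_{\rm TF}^2,\qquad 2j+1=(2n+1)(2n+2|m|+1).\tag{4}$$

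Every integer $j\ge1$ occurs, and $g_j$ is the number of divisors of $2j+1$. In particular, $2\le g_j\le j+1$.

## III. Wave Propagation

Let primes denote derivatives in conformal time, $d\eta=dt/a$. A *history of duration $T$* is a positive scale factor equal to $a_i$ for $\eta<0$ and to $a_f$ for $\eta>T$, with $q=a'/2a$ integrable. Finitely many sudden jumps are also allowed. The length $T$ is the sound horizon accumulated during the expansion. We put $\zeta=\frac12\ln(a_f/a_i)$.

The mode equation $(av')'+k^2av=0$ is solved by

$$v=\frac{\alpha e^{-ik\eta}+\beta e^{ik\eta}}{\sqrt{2ka}},\qquad \alpha'=qe^{2ik\eta}\beta,\qquad\beta'=qe^{-2ik\eta}\alpha,\tag{5}$$

with $\alpha=1$ and $\beta=0$ initially. From now on $\alpha(k)$ and $\beta(k)$ denote the final values. Starting from the vacuum, the number of created phonons is

$$N=\sum_{j\ge1}g_j|\beta(k_j)|^2 .\tag{6}$$

We write $N_{\min}(T)$ for the infimum of $N$ over all histories of duration $T$ with a given $\zeta\neq0$.

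### A. Which Bogoliubov coefficients can occur

Iterating Eq. (5) gives the absolutely convergent series

$$\beta(k)=\sum_{n\ \rm odd}\int_{T>\eta_1>\dots>\eta_n>0}q(\eta_1)\cdots q(\eta_n)\,e^{-2ik(\eta_1-\eta_2+\dots+\eta_n)}\,d^n\eta .$$

The alternating sum always lies in $[0,T]$. The same holds with jumps, which act as in Appendix A. Hence every history satisfies

$$F(k)\equiv e^{ikT}\beta(k)=\int_{-T}^{T}e^{ikx}\,d\mu(x),\qquad F(0)=\sinh\zeta,\tag{7}$$

for some finite real measure $\mu$.

There is a converse. For every real $B\in L^2(0,T)$, there is a history with $q\in L^2$ such that

$$\beta(k)=\int_0^TB(s)e^{-2iks}ds .\tag{8}$$

This is a known fact of inverse scattering [13], used in fiber optics as $b$-modulation [14]. Appendix A gives a short proof. By the Paley-Wiener theorem, an entire function $F$ is therefore *realizable* if it has exponential type at most $T$, is square integrable on the real axis, and obeys $F(-k)=F(k)^*$ there.

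Appendix A also proves a criterion for a true expansion. Let $B$ be bounded, positive, symmetric about $T/2$ and nondecreasing on $(0,T/2)$. Suppose that

$$\sup B\cdot\int_0^sB\le B(s)\int_0^TB\quad\text{for } s<T/2,\qquad 1<\frac{a_f}{a_i}<7+4\sqrt3\approx13.9 .\tag{9}$$

Then the history can be chosen with $a$ nondecreasing.

### B. Ripples

For a point source at $\eta=-\eta_0<0$, Eq. (5) gives the mode amplitude of the Green's function after the expansion:

$$G_k=-\frac{{\rm Im}\big[\alpha e^{-ik(\eta+\eta_0)}+\beta e^{ik(\eta-\eta_0)}\big]}{k\sqrt{a_ia_f}} .\tag{10}$$

The term in $\beta$ is the reflected wave $G_r$. Its energy $\int(G_r'^2+G_r\hat DG_r)$, integrated over the source position, equals $N/(a_ia_f)$. Every bound on $N$ below is thus also a bound on the classical ripples.

For the exponential ramp of Ref. [4], integration by parts gives

$$\beta=\frac{q(0)-q(T)e^{-2ikT}}{2ik}+O(k^{-2}).$$

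The two terms are the two ripples found there. Since $q(T)/q(0)=a_f/a_i\ne1$, that ramp has a logarithmically divergent $N$ in the acoustic theory.

## IV. Particle Production in Solvable Geometries

Let $X$ be one of the following probability spaces, each with a chosen pole:

- the unit sphere, with the operator $-\Delta$;
- $\mathbb R^{2+2\lambda}$ for $\lambda=0$ or $1$, with density $\propto e^{-|\mathbf x|^2/4}$ and the operator $-\nabla^2+\frac12\mathbf x\cdot\nabla$.

Let $\varphi(s;k)$ be the radial solution with eigenvalue $k^2$ that equals $1$ at the pole. The radial eigenfunctions $\varphi_j=\varphi(\cdot\,;k_j)$ are Legendre polynomials in the first case and multiples of the Laguerre polynomials $L_j^{(\lambda)}(s^2/4)$ in the second. Put $h_j=\|\varphi_j\|^{-2}$, and let $P$ be the measure of the ball of radius $T$ about the pole.

We claim that every $F$ of the form (7) satisfies

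$$\sum_{j\ge1}h_j|F(k_j)|^2\ge F(0)^2\Big(\frac1P-1\Big).\tag{11}$$

The argument is of the reproducing-kernel type familiar from bandlimited extremal problems [15].

Suppose the sum is finite, and define the square-integrable function $f=\sum_{j\ge0}h_j\,{\rm Re}F(k_j)\,\varphi_j$. Let $\chi$ be smooth and radial, with compact support outside the closed ball. Since ${\rm Re}F=\int\cos(kx)\,d\mu$, the product $\langle f,\chi\rangle$ is the $\mu$-integral, over times $|x|\le T$, of the value at the pole of the wave with initial data $(\chi,0)$. This vanishes by finite propagation speed.

So $f$ is supported in the ball, and the Cauchy-Schwarz inequality gives

$$F(0)^2=\Big(\int f\Big)^2\le P\|f\|^2\le P\Big[F(0)^2+\sum_{j\ge1}h_j|F(k_j)|^2\Big].$$

This is Eq. (11). By Parseval's identity, equality holds for

$$F_*(k)=\frac{F(0)}{P}\int_{\rm ball}\varphi(\cdot\,;k).$$

Appendix B shows that $F_*$ is realizable.

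### A. Ideal sphere

In units $\kappa=1$ we have $h_\ell=2\ell+1=g_\ell$ and $P=\sin^2(T/2)$ for $T\le\pi$. Restoring $\kappa$,

$$\boxed{N_{\min}(T)=\frac{(a_f-a_i)^2}{4a_ia_f}\cot^2\frac{\sqrt\kappa\,T}{2}\quad\text{for }\sqrt\kappa\,T\le\pi ,}\tag{12}$$

and $N_{\min}=0$ for longer durations. The minimum is attained for every ratio $a_f/a_i$. By Appendix B, it is attained by a monotone expansion when $1<a_f/a_i<7+4\sqrt3$.

Reference [4] uses $\sqrt\kappa/a_i\approx170\,{\rm s}^{-1}$ and a Hubble rate of $240\,{\rm s}^{-1}$ for $4$ ms. This gives $a_f/a_i\approx2.6$ and $\sqrt\kappa\,T\approx0.44$. The best history with these two values creates about five phonons. At $\sqrt\kappa\,T=\pi$, a monotone expansion by the same factor creates no phonons and leaves no ripples. Its laboratory duration lies between $a_iT$ and $a_fT$, that is, between 18 and 49 ms.

### B. Harmonic trap

The Gaussian spaces have $k_j=\sqrt j$, which is the spectrum (4) in units of $\sqrt2/R_{\rm TF}$. In these units the duration is $\Theta=\sqrt2\,T/R_{\rm TF}=\int\omega(t)\,dt$, where $\omega$ is the trap frequency. Put $y=\Theta^2/4$.

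For $\lambda=0$ we have $h_j=1$ and $P=1-e^{-y}$. For $\lambda=1$ we have $h_j=j+1$ and $P=1-(1+y)e^{-y}$. Since $2\le g_j\le j+1$, the inequality (11) for $\lambda=0$ and the optimizer for $\lambda=1$ give, for every duration,

$$\frac{2}{e^{y}-1}\le\frac{N_{\min}}{\sinh^2\zeta}\le\frac{1+y}{e^{y}-1-y}.\tag{13}$$

At $\Theta=2\pi$ the ratio lies between $1.0\times10^{-4}$ and $5.7\times10^{-4}$. It never vanishes, and it falls as a Gaussian in the duration. We now show that this behavior is general.

## V. Particle Production at Long Times

We allow a more general task. Fix $j_0\ge0$ and prescribe the values $\beta(k_i)=\beta_i$ for $0\le i\le j_0$, not all zero. Here $\beta_0=\sinh\zeta$ is real and the others are complex. In this section $N$ is the sum (6) restricted to $j>j_0$, and $N_{\min}$ is its infimum over histories that meet the target. The case $j_0=0$ is the original problem.

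Throughout, $C$ denotes constants that may depend on the spectrum and the target, but not on $T$, $k$ or the history.

**Main result.** Let $d\ge2$, and suppose that

$$k_j=(j/\rho)^{1/d}+O(1),\qquad g_j\le Cj^C,\tag{14}$$

$$k_{j+1}-k_j\ge j^{-C}/C .\tag{15}$$

Put $I_d=\int_0^1t^{d-2}\sqrt{1-t^2}\,dt$. Then, as $T\to\infty$,

$$\boxed{\ln N_{\min}(T)=-\frac{2(d-1)}{d}\,T\left[\frac{(d-1)I_d\,T}{\pi\rho}\right]^{1/(d-1)}+O(T\ln T).}\tag{16}$$

For $d=2$ the leading term is $-T^2/4\rho$. The upper bound on $N_{\min}$ needs only Eq. (14), and it allows repeated entries among the frequencies above $k_{j_0}$.

The idea is that the best $F$ vanishes at every frequency below a cutoff $K$ and is uniformly small above it. This is a constrained equilibrium problem of the kind introduced for discrete orthogonal polynomials [16]. We solve it explicitly and use no results from that theory.

### A. A comparison function

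Let $T_0=T\pm1$, and define $K$, $\tau$ and $\gamma$ by

$$\tau(\xi)=\frac{\pi\rho}{I_d}\xi^{d-2},\qquad \int_0^K\tau\,d\xi=T_0,\qquad \gamma=\int_0^K\xi\tau\,d\xi=\frac{d-1}{d}T_0K .\tag{17}$$

For either sign, the leading term of Eq. (16) is $-2\gamma+O(T)$. Introduce the counting function

$$M(x)=\frac1\pi\int_0^{\min(x,K)}\sqrt{x^2-\xi^2}\;\tau(\xi)\,d\xi .\tag{18}$$

It equals $\rho x^d$ for $x\le K$, and its derivative decreases for $x>K$. Hence

$$0<M'(x)\le d\rho\min(x,K)^{d-1}\le CT\qquad(x>0).$$

For each $\xi$, substitute $t=\sqrt{x^2-\xi^2}$ and use

$$\frac1\pi\int_0^\infty\ln\frac{|t^2+\xi^2-k^2|}{t^2+\xi^2}\,dt={\rm Re}\sqrt{\xi^2-k^2}-\xi .$$

This gives, for all complex $k$,

$$u(k)\equiv\int_0^\infty\ln\Big|1-\frac{k^2}{x^2}\Big|\,dM(x)=\int_0^K{\rm Re}\sqrt{\xi^2-k^2}\;\tau(\xi)\,d\xi-\gamma .\tag{19}$$

Since $|{\rm Im}\,k|\le{\rm Re}\sqrt{\xi^2-k^2}\le|{\rm Im}\,k|+\xi$, we have

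$$T_0|{\rm Im}\,k|-\gamma\le u(k)\le T_0|{\rm Im}\,k| .\tag{20}$$

For real $k\ge0$, Eq. (19) also gives $u(k)\ge-kT_0$. For real $k\ge K-C$ it gives $u(k)\le-\gamma+O(T)$, because $K\tau(K)=O(T)$.

Next we select frequencies that follow $M$. Put

$$\iota(j)=\big\lceil\rho\,[M^{-1}(j)]^d\big\rceil,\qquad x_j=k_{\iota(j)} .$$

Because $M'\le(\rho x^d)'$, the indices $\iota(j)$ increase strictly. Also $\iota(j)=j$ for $j\le\rho K^d$. Equation (14) gives $x_j=M^{-1}(j)+O(1)$, so $|M(x_j)-j|\le CT$. The counting function $\tilde M$ of $\{x_j\}_{j>j_0}$ therefore obeys

$$|\tilde M(x)-M(x)|\le CT\quad\text{for all }x\ge0 .\tag{21}$$

Define the entire function

$$\Pi(k)=\prod_{j>j_0}\big(1-k^2/x_j^2\big).$$

We claim that

$$u(k)-CT\ln\frac{2+|k|}{\delta}\;\le\;\ln|\Pi(k)|\;\le\; u(k)+CT\ln(2+|k|).\tag{22}$$

The upper bound holds everywhere. The lower bound holds when $0<\delta\le1$ and $k$ is at distance at least $\delta$ from the zeros.

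To prove this, set

$$\psi(x)=\ln\max(|x-k|,\delta)+\ln\max(|x+k|,\delta)-2\ln\max(x,k_1).$$

1. We have $\ln|\Pi(k)|\le\int\psi\,d\tilde M$, with equality under the distance condition.
2. The function $\psi$ differs from $\ln|1-k^2/x^2|$ by at most $4+2k_1$ in $L^1(dx)$. Since $M'\le CT$, it follows that $|\int\psi\,dM-u|\le CT$.
3. The total variation of $\psi$ is at most $C\ln[(2+|k|)/\delta]$. Indeed, each of its three terms has at most one turning point on $[0,\,2|k|+2+k_1]$, and $|\psi'|\le C|k|^2/x^3$ beyond that interval.

Since $\psi(\infty)=0$, integration by parts and Eq. (21) bound $\int\psi\,d(\tilde M-M)$ by $CT$ times this variation. This proves Eq. (22), where we take $\delta=1$ for the upper bound. The same estimates hold for $\Pi_j$, the product with its $j$th factor removed.

Finally, let

$$S(k)=\Big[\frac{\sin(k/p)}{k/p}\Big]^p,\qquad p=\lceil C_1T\rceil .$$

It satisfies $|S(k)|\le e^{|{\rm Im}\,k|}\min(1,p/|k|)^p$, and $S(k_i)\to1$ for $i\le j_0$. For any given $C$ and $n$, a large enough constant $C_1$ therefore ensures

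$$(2+|k|)^{CT}|S(k)|\le e^{|{\rm Im}\,k|+O(T\ln T)}(2+|k|)^{-n}.\tag{23}$$

### B. Histories that reach the rate

Take $T_0=T-1$ and $F=Q\,\Pi\,S$. Here $Q$ is the polynomial of degree at most $2j_0$ fixed by $F(k_i)=e^{ik_iT}\beta_i$ and $F(-k_i)=F(k_i)^*$ for $i\le j_0$. Equation (22) and $u(k_i)\ge-k_iT_0$ give $\Pi(k_i)\ge e^{-CT}$. The coefficients of $Q$ are thus at most $e^{CT}$.

By Eqs. (20), (22) and (23), $F$ has type at most $T$ and decays on the real axis. It has the required symmetry, so it is realizable.

This $F$ vanishes at $k_j$ for $j_0<j\le\rho K^d$. Every later frequency satisfies $k_j\ge K-C$, so

$$|F(k_j)|\le e^{-\gamma+O(T\ln T)}(2+k_j)^{2j_0-n}.$$

For $n$ large enough, summing with the weights $g_j$ gives $N\le e^{-2\gamma+O(T\ln T)}$.

### C. No history does better

Take $T_0=T+1$, and let $F$ come from any history that meets the target. By Eq. (7), $|F(k)|\le\|\mu\|e^{T|{\rm Im}\,k|}$. Choose $i\le j_0$ with $\beta_i\neq0$.

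We integrate $FS/[(k-k_i)\Pi]$ over the circles $|k|=(x_j+x_{j+1})/2$. By Eq. (15), these circles stay at distance at least $(2+|k|)^{-C}$ from the zeros of $\Pi$. Equations (20), (22) and (23) then show that the integrals tend to zero as $j\to\infty$ at fixed $T$. The residue theorem gives

$$\frac{F(k_i)S(k_i)}{\Pi(k_i)}=\sum_{j>j_0}\sum_{\pm}\frac{F(\pm x_j)\,S(x_j)}{(k_i\mp x_j)\,\Pi'(\pm x_j)} .\tag{24}$$

Since $0<\Pi(k_i)\le1$, the left side has modulus at least $|\beta_i|/2$ for large $T$.

On the right, each $x_j$ is a frequency counted in $N$, so $|F(\pm x_j)|\le\sqrt N$. Moreover, $|k_i\mp x_j|\ge x_j/C$ and $|\Pi'(\pm x_j)|=2|\Pi_j(x_j)|/x_j$. Equations (15), (20) and (22) give

$$|\Pi_j(x_j)|\ge e^{-\gamma}(2+x_j)^{-CT}.$$

Using Eq. (23) with $n>d$, we obtain

$$|\beta_i|/2\le\sqrt N\,e^{\gamma+O(T\ln T)},$$

with a constant independent of the history. Hence $N\ge e^{-2\gamma-O(T\ln T)}$, and Eq. (16) is proved.

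Since $N_{\min}$ is nonincreasing in $T$, it is positive at every finite duration.

### D. Application to condensates

*Any two-dimensional condensate.* Let $w$ be smooth and positive on a smooth bounded domain with reflecting walls. The number of frequencies below $k$, counted with multiplicity, is $\mathcal Ak^2/4\pi+O(k)$ [17]. Here $\mathcal A=\int d^2r/w^2$ is the acoustic area. Listing the frequencies with repetition, the upper bound gives

$$\ln N_{\min}\le-\frac{\pi T^2}{\mathcal A}+O(T\ln T).\tag{25}$$

Equality holds whenever the spectrum is simple and obeys Eq. (15). The exponent is the area of the sound horizon divided by the area of the condensate.

*Boxes.* A uniform rectangular box has $k^2=\pi^2(n_1^2/L_1^2+n_2^2/L_2^2)$, and counting lattice points gives Eq. (14). For almost every aspect ratio there is $c>0$ such that $|nL_1^2/L_2^2-n'|\ge c/n^2$ for all integers $n\ne0$ and $n'$. The spectrum is then simple and Eq. (15) holds, so Eq. (25) is an equality.

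The same argument applies to almost every three-dimensional box of volume $V$. There $\rho=V/6\pi^2$, and

$$\ln N_{\min}=-\frac83\sqrt{\frac{\pi}{V}}\;T^{3/2}+O(T\ln T).$$

*The planar sphere.* By Eq. (3), each interval $l<\nu\le l+1$ with integer $l\ge0$ contains exactly $l+1$ distinct values of $\nu$. Hence Eq. (14) holds with $d=2$ and $\rho=1/2\kappa$. The inequalities $\delta_m\ge1/(1+m)$ and $\delta_m-\delta_{m+1}\ge(1+m)^{-2}/C$ give Eq. (15). Therefore

$$\ln N_{\min}=-\tfrac12\kappa T^2+O(T\ln T).\tag{26}$$

The gradient term in Eq. (2) thus removes the threshold of Eq. (12). No history of finite duration changes the scale factor of this condensate without creating phonons.

*The harmonic trap.* Here $\rho=R_{\rm TF}^2/2$, so Eq. (16) gives the exponent $-\Theta^2/4$. This agrees with Eq. (13), which was derived independently.

### E. Monotone expansions

The histories of Sec. V B need not be monotone. Monotone ones still give a Gaussian law. Let $d=2$, $j_0=0$ and $1<a_f/a_i<7+4\sqrt3$, and take

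$$F(k)=\sinh\zeta\prod_{j\le n}\frac{\sin(\pi k/k_j)}{\pi k/k_j}.$$

Its type is $\pi\sum_{j\le n}1/k_j=2\pi\sqrt{\rho n}+O(\ln n)$. We choose the largest $n$ for which this is at most $T$.

On its support, the kernel $B$ is a convolution of box functions, so it is symmetric and log-concave. Log-concavity makes $\int_0^sB/B(s)$ nondecreasing in $s$. At the midpoint this ratio equals $\frac12\int B/\sup B$, so Eq. (9) holds.

The first $n$ frequencies are zeros of $F$. For $j>n$,

$$|F(k_j)|\le\sinh\zeta\;\pi^{-n}\Big(\frac{k_n}{k_j}\Big)^n\prod_{i\le n}\frac{k_i}{k_n}.$$

By Eq. (14) and Stirling's formula, the last product is $e^{-n/2+O(\sqrt n)}$. Summing over $j$ gives a monotone expansion with

$$\ln N\le-\frac{1+2\ln\pi}{\pi^2}\,\frac{T^2}{4\rho}+O(T\ln T).\tag{27}$$

The prefactor exceeds $0.33$. The laboratory duration of a monotone expansion lies between $a_iT$ and $a_fT$. Under Eqs. (14) and (15), the optimal monotone suppression is therefore Gaussian in laboratory time as well.

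## VI. Entanglement

For an initial thermal occupation $n_{\rm B}$, the logarithmic negativity of a pair $(m,-m)$ with $m\ne0$ is [4]

$$E_{\mathcal N}=\max\Big\{0,\ \frac{2\,{\rm arsinh}|\beta|-\ln(1+2n_{\rm B})}{\ln2}\Big\}.\tag{28}$$

Prescribing the $\beta_i$ thus prescribes the negativities at finitely many frequencies, at any temperature. Thermal stimulation multiplies each term of Eq. (6) by the bounded factor $1+2n_{\rm B}$, which leaves Eq. (16) unchanged.

On the planar sphere, each frequency with $m\neq0$ belongs to exactly one pair. A single spatially uniform ramp can therefore give one chosen pair any desired negativity. The least number of phonons it must add to all other modes is given by Eq. (26).

On the ideal sphere these stray phonons can be removed entirely. In units $\kappa=1$, take

$$F(k)=Q(k)\,\frac{\cos\big(\pi\sqrt{k^2+1/4}\big)}{\prod_{\ell=0}^{j_0}(k^2-k_\ell^2)},\qquad\deg Q\le2j_0 .$$

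The fraction is entire of type $\pi$. It vanishes at $k_\ell$ exactly when $\ell>j_0$, so $Q$ can be chosen to meet any target. The resulting $F$ is $O(k^{-2})$ on the real axis and is realizable with $T=\pi$.

No shorter history works. By Jensen's formula, a nonzero function of the form (7) that vanishes at all but finitely many $\pm k_\ell$ must have $T\ge\pi$.

## VII. Conclusion and Perspectives

We determined how far phonon production, and with it the classical ripples, can be suppressed by the choice of expansion history. The ideal sphere allows complete suppression after one antipodal sound crossing. The planar sphere, the harmonic trap and almost every rectangular box do not. Their optimal suppression is Gaussian in the duration, with a constant fixed by the density of distinct frequencies.

These results have three limitations.

1. They concern the acoustic theory, with the healing length sent to zero first. At finite healing length, dispersion will modify the long-time law.
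2. The sharp constant is reached without restricting the range or monotonicity of $a$. For monotone expansions we have only bracketed it, between Eqs. (16) and (27), and only for $a_f/a_i<7+4\sqrt3$.
3. The lower bound uses the gap condition (15). We have not verified it for the spherical profile cut off by a wall, so for that system we claim only the upper bound (25).

Removing any of these restrictions would be a natural next step.

## Appendix A: Construction of the scale factor

We use the layer-stripping recursion known from pulse design and nonlinear Fourier analysis [18].

**Staircases.** Let $\frac12\ln a$ jump by $\zeta_j$ at $\eta=j\epsilon$, for $j=0,\dots,n-1$, where $\epsilon=T/n$ and $n$ is even. Write $z=e^{-2ik\epsilon}$, $c_j=\cosh\zeta_j$ and $s_j=\sinh\zeta_j$. By Eq. (5), the $j$th jump acts as

$$(\alpha,\beta)\mapsto(c_j\alpha+s_jz^{-j}\beta,\;c_j\beta+s_jz^{j}\alpha).$$

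Thus $\beta=\sum_{j<n}B_jz^j$ and $\alpha=\sum_{j<n}A_jz^{-j}$, with $A_0=\prod_jc_j$.

Conversely, let real numbers $B_j$ be given. The Fejér-Riesz theorem gives a unique $\alpha$ of the above form with $A_0>0$, no zeros in $|z|\ge1$, and $|\alpha|^2=1+|\beta|^2$ on $|z|=1$. Its coefficients are real.

The maximum principle gives $|z^{1-n}\beta/\alpha|<1$ for $|z|\ge1$, including infinity. We may therefore define $\tanh\zeta_{n-1}=B_{n-1}/A_0$ and undo the last jump.

This removes the top coefficient of $\beta$. For $n\ge2$ it also removes that of $\alpha$, because the identity on the circle implies $A_0A_{n-1}=B_0B_{n-1}$. The bound on $z^{1-n}\beta/\alpha$ shows that the new $\alpha$ has no zeros in $|z|\ge1$, and its constant term is $A_0/c_{n-1}>0$. Induction produces a staircase that depends continuously on the $B_j$.

**Continuum limit.** Take $B_j=\int_{j\epsilon}^{(j+1)\epsilon}B$. The mean value property of $\ln|\alpha|$ gives

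$$2\sum_j\ln\cosh\zeta_j=\oint\ln(1+|\beta|^2)\,\frac{d\arg z}{2\pi}\le\sum_jB_j^2\le\epsilon\|B\|_2^2 .$$

So the step functions with values $\zeta_j/\epsilon$ are bounded in $L^2$ as $n\to\infty$. A subsequence converges weakly to some $q$, and the staircases then converge uniformly to the corresponding $a$.

The first-order equations for $(v,av')$ depend continuously on $a$ in the uniform norm. Hence $\beta(k)$ converges to the coefficient of the limiting history. It also converges to the right side of Eq. (8), which proves that equation.

**Monotonicity.** Assume the hypotheses stated with Eq. (9). They give $\cosh\zeta<2$, $B_j>0$, and, for $j<n/2$,

$$\max_iB_i\cdot\sum_{i<j}B_i\le B_j\sinh\zeta,\qquad B_i\le B_j\ \text{ for } i<j .$$

These properties persist when all $B_j$ are multiplied by $t\in(0,1]$, with $\sinh\zeta=\sum_jB_j$ scaled accordingly. For small $t$, every $\zeta_j=tB_j+O(t^3)$ is positive.

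Suppose that some $\zeta_j$ first reaches zero at a value $t\le1$, and absorb $t$ into the $B_i$. We treat $j<n/2$; the other case is its mirror image. Let $L$ and $R$ denote the jumps before and after $j$, with totals $\zeta_L+\zeta_R=\zeta$.

Then $\beta=\alpha_L\beta_R+\alpha_R^*\beta_L$ on the circle, and all coefficients are nonnegative. Comparing coefficients of $z^j$ gives

$$B_j=\sum_{s\ge1}A^L_sB^R_{j+s}+\sum_{s\ge1}A^R_sB^L_{j-s}.$$

Since $A_0^{L,R}\ge1$, we have $B_i^{L,R}\le B_i$. Setting $z=1$ gives

$$\sum_{s\ge1}A_s^R\le\cosh\zeta_R-1,\qquad \sum_{s\ge1}A_s^L\le\tanh\frac{\zeta_L}{2}\,\sinh\zeta_L\le\tanh\frac{\zeta_L}{2}\sum_{i<j}B_i .$$

Therefore

$$B_j\le B_j\Big[\tanh\frac{\zeta_L}{2}\sinh\zeta+\cosh\zeta_R-1\Big]\le B_j(\cosh\zeta-1)<B_j .$$

The second inequality uses $\cosh\zeta-\cosh\zeta_R=\tanh(\zeta_L/2)(\sinh\zeta+\sinh\zeta_R)$. This contradiction shows that all jumps are positive, so the limiting $a$ is nondecreasing.

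## Appendix B: The optimizers of Section IV

**Gaussian spaces.** The radial equation is

$$\varphi_{ss}+\Big(\frac{1+2\lambda}{s}-\frac s2\Big)\varphi_s+k^2\varphi=0 .$$

For $s\le T$ and complex $k$, the quantity $E=|\varphi_s|^2+|k\varphi|^2$ obeys $E_s\le(2|{\rm Im}\,k|+T)E$, with $E(0)=|k|^2$. Integrating the radial equation over the ball gives $F_*\propto\varphi_s(T;k)/k^2$. Hence $|F_*|\le{\rm const}\cdot e^{T|{\rm Im}\,k|}/|k|$. Since $F_*$ is even, entire and real on the real axis, it is realizable.

**Sphere.** Let $\kappa=1$ and $T\le\pi$. Put $\varpi=\sqrt{k^2+1/4}$ and $\sigma(s)=\sqrt{\cos s-\cos T}$. We use the Mehler-Dirichlet formula and a standard Bessel integral:

$$P_{\varpi-1/2}(\cos\theta)=\frac{\sqrt2}{\pi}\int_0^\theta\frac{\cos\varpi s\,ds}{\sqrt{\cos s-\cos\theta}},\qquad \frac{\sin\varpi s}{\varpi}=\int_0^sJ_0\big(\tfrac12\sqrt{s^2-x^2}\big)\cos kx\,dx .$$

Integrating the first over $\theta$, then integrating by parts and inserting the second, gives

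$$\int_0^TP_{\varpi-1/2}(\cos\theta)\sin\theta\,d\theta=\frac{2\sqrt2}{\pi}\int_0^Tb(x)\cos kx\,dx,$$

$$b(x)=-\int_x^T\sigma'(s)\,J_0\big(\tfrac12\sqrt{s^2-x^2}\big)\,ds .$$

Thus $F_*$ is realizable, with the bounded kernel $B(s)\propto b(|T-2s|)$.

It remains to check the hypotheses of Eq. (9).

1. The function $b$ is positive on $[0,T)$, since the argument of $J_0$ is at most $\pi/2$.
2. The bound $J_1(t)\le t/2$ gives $b'\le\sigma'+x\sigma/8$. This is nonpositive because $-\sigma'/\sigma\ge\frac12\tan(x/2)\ge x/4$. So $B$ is nondecreasing on $(0,T/2)$.
3. We have $b(0)\le\sigma(0)=\sqrt2\sin(T/2)$, and setting $k=0$ gives $\int_0^Tb=(\pi/\sqrt2)\sin^2(T/2)$. Since $\sin(T/2)\ge T/\pi$, it follows that $T\sup B\le2\int_0^TB$.

Combining the last bound with $\int_0^sB\le TB(s)/2$ for $s<T/2$ gives Eq. (9).
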